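\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\GR}[2]{\Res\begin{bmatrix}#1\\ #2\end{bmatrix}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]

\begin{document}

\title[Flags and Indices at Non-isolated Singularities]
{Flags in Deformed Jacobian Algebras and Indices of Real Vector Fields
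at Non-isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a signature formula for the real GSV-index of a vector field tangent
to a complete intersection, with no restriction on the dimension, the
codimension or the singular locus. One term comes from the local algebra of
the vector field. The other comes from a finite dimensional module, obtained
by deforming the Jacobian matrix while preserving the tangency relation.
In particular, the flag formula of Giraldo, G\'omez-Mont and Marde\v si\'c
extends from algebraically isolated hypersurface singularities to all real
analytic hypersurface germs. Examples show that the undeformed Jacobian
algebra does not suffice.
\end{abstract}
\maketitle

\section{Introduction}

Let $F=(F_1,\ldots,F_k)$ be germs at $0$ of real analytic functions of
$y=(t,x)\in\R\times\R^n$ that define a reduced complete intersection $W_\C$
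of dimension $d+1$, where $d=n-k$. Let $W$ be its real part and
$\cA_W=\R\{y\}/(F)$. Define a form $\omega$ on $W_\C$ by
$$
\omega\wedge dF_1\wedge\cdots\wedge dF_k=\vol:=
(-1)^{kd}\,dt\wedge dx_1\wedge\cdots\wedge dx_n .
$$
By a \emph{relation} on $W$ we mean an identity
\begin{equation}\label{rel}
b\,a=f\,h
\end{equation}
over $\cA_W$, in which $b$ is a $k\times n$ matrix with columns
$b_1,\ldots,b_n$, $a$ and $h$ are column vectors, $f$ is a non-zero-divisor,
$f(0)=0$ and $a(0)=0$. The relation is \emph{isolated} if $\rank b=k$ and
$(f,a)\ne0$ at every point of $W_\C-\{0\}$. The basic example has $f=t$,
$b=\partial F/\partial x$, and $a$ a vector field tangent to the fiber
$t=0$. It will be essential that in general $b$ need not be a Jacobian matrix.

With a row of variables $\lambda=(\lambda_1,\ldots,\lambda_k)$, an isolated
relation defines the algebra
\begin{equation}\label{A}
\A=\bigoplus_{i\ge0}\A_i:=
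\frac{\cA_W[\lambda]}{(\lambda b_1,\ldots,\lambda b_n)+I_k(b)},
\end{equation}
graded by the degree in $\lambda$. Here $I_k(b)$ is the ideal of maximal
minors, so each $\A_i$ is finite dimensional. Put
$\Omega=\sum_i(-1)^{k-i}\lambda_i\,
d\lambda_1\wedge\cdots\widehat{d\lambda_i}\cdots\wedge d\lambda_k$.
The residue $L:\A_d\to\R$ is
\begin{equation}\label{L}
L(u)=\lim\ \sum\frac{u\;\Omega\wedge\omega}
{d(\lambda b_1)\wedge\cdots\wedge d(\lambda b_n)}.
\end{equation}
In this formula small general constants are added to $F$ and $b$, the sum
runs over the solutions of $F=0$, $\lambda b=0$ near $\PP^{k-1}\times\{0\}$,
and the constants tend to $0$. If $F=f(x)-t$ and $b=df$, every $\A_i$ is the
Jacobian algebra of $f$ and $L$ is Grothendieck's residue.

Let $N=\lfloor d/2\rfloor$. For $w\in\A_{d-2N}$, let $\sigma_{\A,w}$ be the
signature of the form $L(wuv)$ on $\A_N$. When $d=2N$ we follow \cite{GGM2}
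and consider the flag
$$
\mathcal K_m=\{u\in\A_N: fu=0\}\cap f^{m-1}\A_N,\qquad m\ge1,
$$
and the signature $\sigma_{\A,f,m}$ of the form $L\big((u/f^{m-1})\,v\big)$
on $\mathcal K_m$. These objects are studied in Section 2. Set
\begin{equation}\label{K}
K_\pm=\sum_{m\ge1}(\pm1)^m\sigma_{\A,f,m}\quad(d\text{ even}),
\qquad\quad
K_\pm=-\sigma_{\A,\lambda h}\quad(d\text{ odd}).
\end{equation}

The relation also has two topological invariants. Identify rows with
columns, take a small closed ball $U$ around $0$, and orient $\R^k\times U$
by $(-1)^k\,d\lambda\wedge\vol$. Let $I_\pm$ be the degree over $0$ of
\begin{equation}\label{Phi}
\Phi_\tau(\lambda,y)=(f-\tau,\ a+\lambda b,\ F),\qquad 0<\pm\tau\ll1 .
\end{equation}
On a smooth fiber $f=\tau$, this is the Euler number of the bundle $\ker b$
relative to $a$. In Sections 3 and 4 we prove:

\begin{Theorem}\label{th1}
Lift an isolated relation to an identity $ba=fh+HF$ over $\R\{y\}$, with $H$
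a $k\times k$ matrix. Assume that $\B=\R\{y\}/(f,a_1,\ldots,a_n)$ is finite
dimensional, and let $\sigma_{\B,\det H}$ be the signature of the form
$$
(u,v)\longmapsto\GR{uv\det H\;dt\wedge dx}{f,a_1,\ldots,a_n}
$$
on $\B$. Then $I_\pm=\sigma_{\B,\det H}+K_\pm$.
\end{Theorem}

Section 5 concerns vector fields. Let $d\ge1$, write $F^t=F(t,\cdot)$,
$V_t=\{F^t=0\}$ and $V=V_0$, and take $b=\partial F/\partial x$. We call $F$
a \emph{smoothing} if $F^0$ is a regular sequence and $\rank b=k$ at the
points of $W_\C$ with $t\neq0$. The singular locus of $V$ is arbitrary, and
$V$ need not be reduced. Let $X$ be an analytic vector field on $\R^n$,
tangent to $V$ in the sense that $X(F^0)=HF^0$, whose only real zero on $V$
is $0$. To define an index one uses the following condition.
\begin{enumerate}
\item[(T$_\pm$)] At no real point $x\in V-\{0\}$ is $X(x)$ orthogonal to a
limit of tangent spaces of the real fibers $V_t$, $t\to0^\pm$.
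\end{enumerate}
Under (T$_\pm$), the zeros of the orthogonal projection of $X$ to $V_t$ tend
to $0$. Their total index is the \emph{GSV-index} $\Ind_\pm(X)$ (compare
\cite{GSV}, \cite{BSS}). The condition holds if $V$ has an isolated real
singularity, or if $X$ is tangent to the strata of a Thom stratification.
It also holds for \emph{every} hypersurface $F=f(x)-t$. Indeed,
{\L}ojasiewicz's inequality
\begin{equation}\label{loj}
|df|\ge c\,|f|^\theta,\qquad c>0,\quad 0\le\theta<1,
\end{equation}
shows that the normal component $|Hf|/|df|$ of $X$ tends to $0$ with $f$.

Suppose that $X$ has an algebraically isolated zero, that is, that
$\B=\R\{x\}/(X)$ is finite dimensional. For a hypersurface with an
algebraically isolated singularity, G\'omez-Mont and Marde\v si\'c computed
$\Ind_\pm(X)$ for odd $d$ in \cite{GM2}, and up to a constant for even $d$ in
\cite{GM1}. Giraldo, G\'omez-Mont and Marde\v si\'c \cite{GGM2} identified
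that constant with the sum in (\ref{K}). The problem in higher codimension is
posed in \cite{M}. Klehn \cite{Kl} treated deformable vector fields on
curves, and Hennings \cite{H} treated isolated complete intersection
singularities. The main theorem of \cite{H} yields a signature formula for
the GSV-index when $d$ is odd. When $d$ is even it involves Euler
characteristics of real Milnor fibers as well. For non-isolated
hypersurfaces, the complex homological index is studied in \cite{GGM1}, and
Euler characteristics of real Milnor fibers in \cite{vSW} and \cite{D}.

If the singularity of $V_\C$ is not isolated, the spaces $\A_i$ are infinite
dimensional. We therefore deform the tangency relation. Choose $Z\in\R^n$,
put $a=X+tZ$ and $|a|^2=\sum a_j^2$, and define $h$ by $ba=th+HF$. Choose
integers $p,r\ge1$ and a $k\times n$ matrix $\Theta$ with entries in
$(a_1,\ldots,a_n)^r$ such that $\Theta a=0$. Put
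\begin{equation}\label{def}
\tilde f=t\mp|a|^{2p},\qquad
\tilde b=b\mp|a|^{2p-2}\,h\,a^T+\Theta .
\end{equation}
Then $\tilde b\,a=\tilde f\,h+HF$, with the same $a$, $h$ and $H$. Let
$\tilde\A$ be the algebra (\ref{A}) of $\tilde b$. Our main result is:

\begin{Theorem}\label{th2}
Let $F$ be a smoothing, and let $X$ be tangent to $V$ with an algebraically
isolated zero. Fix a sign for which {\rm(T$_\pm$)} holds.
\begin{enumerate}
\item Let $p$ be large, and let $r$ be large in terms of $p$. Whenever
$\tilde\A_0$ is finite dimensional,
$$
\Ind_\pm(X)=
\begin{cases}
\sigma_{\B,\det H}+\sum_{m\ge1}(\pm1)^m\,\sigma_{\tilde\A,\tilde f,m},
& d\text{ even},\\[1mm]
\sigma_{\B,\det H}-\sigma_{\tilde\A,\lambda h}, & d\text{ odd}.
\end{cases}
$$
\item For almost every $Z$ and all such $p,r$, one can choose $\Theta$ so
that $\tilde\A_0$ is finite dimensional. It suffices to take
$\sum_j a_j^{r-1}a^TS_{ij}$ as its $i$-th row, with general constant
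skew-symmetric matrices $S_{ij}$.
\item For $F=f(x)-t$, with $f:(\R^n,0)\to(\R,0)$ any non-zero analytic germ,
one may take any $p$ with $2p(1-\theta)>1$, and $r=2p-1$. These exponents do
not depend on $X$.
\item If $V_\C$ has an isolated singularity, the formula holds with $Z=0$,
$\tilde f=t$ and $\tilde b=b$. For even $d$ its second term is then
independent of $X$.
\end{enumerate}
\end{Theorem}

The formulas of \cite{GM2} and \cite{GGM2} are part (4) for $F=f(x)-t$.
The complex hypothesis on $X$ can be removed too, at the price of changing
$\B$.

\begin{Theorem}\label{th3}
Let $F$ be a smoothing. Assume only that $X$ is tangent to $V$, has $0$ as
its only real zero on $V$, and satisfies {\rm(T$_\pm$)}. Then the
construction of Section 5.1 gives a relation on $W$ to which
Theorem \ref{th1} applies, and for this relation
$\Ind_\pm(X)=\sigma_{\B,\det H}+K_\pm$.
\end{Theorem}

One might hope that for even $d$ the correction term is still a constant, or
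can at least be read from the undeformed Jacobian algebra. Both statements
already fail in $\R^3$ (Examples \ref{ex1} and \ref{ex2}).
Corollary \ref{cor} gives a substitute for constancy. We do not claim that
the individual numbers $\sigma_{\tilde\A,\tilde f,m}$ are independent of the
choices, and we do not treat germs that are not complete intersections.

Several tools come from earlier work. The residue on $\A_d$, its duality, and
the idea of exchanging the components of a vector field one at a time for
columns of the Jacobian matrix appear in \cite{H}. Lemma \ref{lattice} is a
module version of a theorem of Montaldi and van Straten \cite{MvS}, proved by
Jantzen's diagonalization \cite{J}. Subtracting a small positive function of
high order is a device of Szafraniec \cite{Sz} and Bruce \cite{Br}. Used
alone it destroys tangency, which is why we need the non-integrable
deformation (\ref{def}) and Theorem \ref{th1}.

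\section{Residues and Higher Order Signatures in $\A$}

For the sake of an induction, in Sections 2--4 we let $W=\{G=0\}$ be any
reduced complete intersection of dimension $d+1$, given by $c$ equations in a
space with a volume form $\vol$. We keep $n=d+k$ and define $\omega$ by
$\omega\wedge dG=\vol$. Relations, $\A$, $L$, $K_\pm$ and $I_\pm$ are defined
as before, with $G$ in place of $F$.

\begin{Lemma}\label{dual}
Let $e=d$ or $e=d-1$, with $e\ge0$. Let $\beta$ be a $k\times(k+e)$ matrix
over $\cA_W$ such that $D=\{\rank\beta<k\}\subset W_\C$ is empty or of
dimension $d-e$. Put
$M=\bigoplus M_i=\cA_W[\lambda]/\big((\lambda\beta)+I_k(\beta)\big)$.
\begin{enumerate}
\item For $0\le i\le e$, $M_i$ is a maximal Cohen--Macaulay $M_0$-module,
and multiplication gives $M_{e-i}\cong\Hom_{M_0}(M_i,M_e)$.
\item If $e=d$, the limit (\ref{L}) exists, and $L(uv)$ is a perfect pairing
$M_i\times M_{d-i}\to\R$.
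\item Let $e=d-1$. Assume that along $D-\{0\}$ the space $W_\C$ is smooth,
$\beta$ has rank $k-1$, and the equations $\lambda\beta=0$ are transversal in
$\PP^{k-1}\times W_\C$. Define a $1$-form $\eta$ on $D-\{0\}$, of degree
$1-d$ in $\lambda$, by
\begin{equation}\label{eta}
d(\lambda\beta_1)\wedge\cdots\wedge d(\lambda\beta_{n-1})\wedge\eta
=\Omega\wedge\omega .
\end{equation}
Then $D$ is reduced, and $u\mapsto u\eta$ identifies $M_{d-1}$ with its module
of Rosenlicht differentials.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider first the generic $k\times(k+e)$ matrix $Q$. The variety
$\mathcal D=\{\rank Q<k\}$ is normal and Cohen--Macaulay of codimension $e+1$.
The modules $M_0,\ldots,M_e$ have free resolutions of length $e+1$
\cite[\S A2.6]{E}. They are therefore maximal Cohen--Macaulay, and hence
reflexive, on $\mathcal D$.

The locus of rank $k-1$ is isomorphic to an open part of the smooth variety
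$\{\lambda Q=0\}\subset\PP^{k-1}\times\mathrm{Mat}$, and there
$M_i=\mathcal O(i)$. By adjunction, the Poincar\'e residue of
$u\,\Omega\wedge dQ$ identifies $M_e$ with the canonical sheaf on this locus.
Its complement has codimension at least $2$. By reflexivity,
$M_e\cong\omega_{\mathcal D}$ and (1) holds on all of $\mathcal D$.

Now $D$ is the fiber over $0$ of
$$
\Pi:\mathcal D\times\C^{c+d+1}\longrightarrow\mathrm{Mat}\times\C^c,\qquad
\Pi(Q,y)=(Q-\beta(y),\,G(y)).
$$
It has the expected dimension, so the components of $\Pi$ form a regular
sequence. Maximal Cohen--Macaulay modules, the canonical module and the
corresponding duals are preserved by reduction modulo a regular sequence
\cite[\S3.3]{BH}. This gives (1) and an isomorphism $M_e\cong\omega_D$.
At regular points of $\Pi$ this isomorphism is an iterated Poincar\'e
residue. Changing the order of the residues shows that, up to a universal
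sign, it sends $u$ to the residue of $u\,\Omega\wedge\omega$ along
$\lambda\beta=0$. In case (3), $D$ is Cohen--Macaulay and generically smooth,
hence reduced, and the assertion follows.

If $e=d$, then $\Pi$ is finite and flat. The trace of a section of its
relative dualizing sheaf is holomorphic on the base. Over a general point it
is the sum in (\ref{L}). Over $0$ it is the trace $\omega_D\to\C$, which
induces local duality. Everything is defined over $\R$, so (2) follows
from (1).
\end{proof}

By (2), every linear form on $\A_d$ is $u\mapsto L(wu)$ with $w\in\A_0$, and
$w$ is a square if $w(0)>0$. Thus, as in \cite{EL} and \cite{K}, the
signatures can be computed with any linear form that has the same sign as $L$
on the one-dimensional socle of $\A_d$.

\begin{Lemma}\label{flag}
If $d=2N$, the form on $\mathcal K_m$ is well defined and symmetric, its
radical is $\mathcal K_{m+1}$, and
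$K_\pm=\sigma_{\A,f}\pm\sigma_{\A,1}$.
\end{Lemma}

\begin{proof}
Multiplication by $f$ is nilpotent, and self-adjoint for the non-degenerate
form $L(uv)$ on $\A_N$. This shows that the forms are well defined and
symmetric. If $m$ is the nilpotency index, choose $v$ with
$L(f^{m-1}v^2)\ne0$. Then $\R[f]v$ is non-degenerate and splits off.
Repeating this, and multiplying the generators by units of $\R[f]$, we write
$\A_N$ as an orthogonal sum of blocks $\R[f]/(f^m)$. On each block the form is
$\varepsilon=\pm1$ times the coefficient of $f^{m-1}$ in the product.

Such a block contributes a line of sign $\varepsilon$ to
$\mathcal K_m/\mathcal K_{m+1}$, and the zero form to the other members of the
flag. It contributes $(\varepsilon,0)$ to $(\sigma_{\A,1},\sigma_{\A,f})$ if
$m$ is odd, and $(0,\varepsilon)$ if $m$ is even.
\end{proof}

\section{The Bilinear Forms on the Polar Curve}

The definition of $I_\pm$ requires only a condition on real points:
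\begin{enumerate}
\item[(R$_\pm$)] On $W\cap U-\{0\}$, we have $\rank b=k$ where $\pm f\ge0$,
and $a\ne0$ where $f=0$.
\end{enumerate}

\begin{Lemma}\label{homotopy}
Under {\rm(R$_\pm$)}, $I_\pm$ is well defined. It is constant in a continuous
family of relations, indexed by $[0,1]$, that satisfy {\rm(R$_\pm$)} on a
fixed ball.
\end{Lemma}

\begin{proof}
The matrix $b$ has rank $k$ on the compact set $W\cap U\cap\{f=\tau\}$, so
$\lambda$ is bounded on $\Phi_\tau^{-1}(0)$. Suppose that zeros
$(\lambda_i,y_i)$ of $\Phi_{\tau_i}$ satisfy $\tau_i\to0$ and $y_i\to y\ne0$.
Since $b(y)$ has rank $k$, the $\lambda_i$ converge. In the limit
$|a|^2=-\lambda ba=-f\,\lambda h=0$, contrary to (R$_\pm$). The same argument
applies uniformly in a compact family, so homotopy invariance of the degree
proves both assertions.
\end{proof}

Consequently the substitutions
\begin{equation}\label{moves}
(a,h)\mapsto(a+fZ,\ h+bZ),\qquad (a,b)\mapsto(ga,\ bg^{-1}),
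\end{equation}
with $Z\in\R^n$ and $g\in SL_n(\R)$, preserve $I_\pm$. They preserve $\A$, $L$
and $\lambda h\in\A_1$, and hence also $K_\pm$.

We will use Sard's theorem in the following form. Let $E\to\C^q$ be a
holomorphic map from a second countable analytic space. For almost every
\emph{real} value, the fiber has dimension at most $\dim E-q$, and the value
is regular if $E$ is smooth. Indeed, the exceptional values lie in countably
many complex submanifolds of positive codimension, and each of these meets
$\R^q$ in a null set.

For the rest of this section the relation is isolated and, unless stated
otherwise, $d\ge1$. Write $a=(a',a_n)$ and $b=(b',b_n)$, and put
$$
\Gamma=\{\rank b'<k\}\subset W_\C,\qquad W'=\{G'=0\},\quad G'=(a_n,G).
$$
The form of $W'$ satisfies $\omega'\wedge da_n=\omega$.

\begin{Lemma}\label{generic}
After substitutions (\ref{moves}) the following hold.
\begin{enumerate}
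\item The matrix $b'$ satisfies the hypotheses of Lemma \ref{dual}(3), and
$f$, $a_n$ and $\lambda b_n$ do not vanish on $\Gamma-\{0\}$.
\item $W'$ is a reduced complete intersection of dimension $d$, and
$b'a'=fh$ is an isolated relation on it.
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Sard's theorem to $-a/f$ on $W_\C-\{f=0\}$, noting that $n\ge d+1$.
After the substitution with a general $Z$, $a$ has no zero on $W_\C-\{0\}$.
Since $b$ has rank $k$, we may also assume that $h$ vanishes identically on
no component.

Let $\xi$ be the last row of $g$, and consider
$$
\pi:\C^k\times(W_\C-\{0\})\to\C^n,\qquad\pi(\lambda,y)=\lambda b(y).
$$
After the substitution by $g$, the fiber $\pi^{-1}(\xi)$ is given by
$\lambda b'=0$, $\lambda b_n=1$. It projects bijectively to $\Gamma-\{0\}$,
and $a_n=f\,\lambda h$ on it. The source of $\pi$ has dimension $n+1$. Its
subset $E$, where $W_\C$ is singular or $f\,\lambda h=0$, has dimension at
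most $n$. So for general $\xi$ the fiber meets $E$ in a countable set, and
$\xi$ is a regular value off $E$. The analytic set
$\Gamma\cap(\operatorname{Sing}W_\C\cup\{a_n=0\})$ is then countable, so its
germ is contained in $\{0\}$. This proves (1).

Now apply Sard's theorem to the projection
$\{(y,\xi):y\ne0,\ \xi a(y)=0\}\to\C^n$. For general $\xi$, $W'_\C-\{0\}$ is
smooth of dimension $d$ at smooth points of $W_\C$, and it meets
$\operatorname{Sing}W_\C\cup\{f=0\}$ in dimension at most $d-1$. Hence $W'$ is
reduced and $f$ is a non-zero-divisor on it. By (1), $b'$ has rank $k$ on
$W'_\C-\{0\}$.
\end{proof}

We make these substitutions and mark the invariants of $W'$ with a prime.
Let $M_i$ and $\eta$ be attached to $\beta=b'$ by Lemma \ref{dual}. Both
$\A_i$ and $\A'_i$ are quotients of $M_i$. On $\Gamma$ the relation becomes
\begin{equation}\label{onG}
a_n\cdot\lambda b_n=f\cdot\lambda h .
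\end{equation}
For $u$ of degree $d$ and $v$ of degree $d-1$ in $\lambda$, we have
\begin{equation}\label{LL}
L(u)=\res_\Gamma\frac{u\,\eta}{\lambda b_n},\qquad
L'(v)=\res_\Gamma\frac{v\,\eta}{a_n}.
\end{equation}
To see this, write the right hand sides as integrals over the link of
$\Gamma$. They vary continuously when constants are added to $G$, $b$ and
$a_n$. For general constants, the residue theorem on the smooth curve
$\{G=0,\ \lambda b'=0\}$ turns them into the sums in (\ref{L}).

Let $\phi$ be a real meromorphic $1$-form on $\Gamma$, non-zero on each
branch, and of degree $-2i$ in $\lambda$, where $0\le i\le d-1$. Let $S(\phi)$
be the signature of the form $\res_\Gamma(uv\phi)$ on $M_i$, which has finite
rank. Let $\kappa_\pm(\phi)$ be the sum of the signs of $\phi/df$ at the real
points of $\Gamma\cap\{f=\tau\}$, for $0<\pm\tau\ll1$.

\begin{Lemma}\label{lattice}
We have
$$
S(\phi)+S(\eta^2/\phi)=\tfrac12\big(\kappa_+(\phi)-\kappa_-(\phi)\big).
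$$
The same holds for $d=0$, with $\Gamma=W_\C$, $\eta=\omega$, and both forms
taken on $\cA_W$.
\end{Lemma}

\begin{proof}
The module $M_i$ is finite and free over $\R\{f\}$. The form
$q(u,v)=\Tr(uv\phi/df)$ is non-degenerate over the fraction field. Its
signature at $f=\tau$ is $\kappa_\pm(\phi)$, because a pair of conjugate points
contributes zero. Also $\res_\Gamma(uv\phi)$ is the coefficient of $f^{-1}$ in
$q(u,v)$.

A meromorphic form $\psi$ is a Rosenlicht differential exactly when
$\Tr(M_0\psi/df)\subset\R\{f\}$. By Lemma \ref{dual}, the lattice dual to
$M_i$ under $q$ is therefore
$$
\{v: v\phi M_i\subset M_{d-1}\eta\}=(\eta/\phi)\,M_{d-1-i}.
$$
The residue of $q$ on this lattice has signature $S(\eta^2/\phi)$. For $d=0$
the dual of $\cA_W$ is $(\omega/\phi)\cA_W$, with the same conclusion.

Choose a basis of $M_i$ in which $q$ is diagonal, with entries
$\varepsilon_jf^{m_j}$, $\varepsilon_j=\pm1$. In the dual basis the entries are
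$\varepsilon_jf^{-m_j}$. Hence $S(\phi)$ is the sum of the $\varepsilon_j$ with
$m_j$ odd and negative, and $S(\eta^2/\phi)$ is the sum of those with $m_j$ odd
and positive. Finally, $\kappa_\pm(\phi)=\sum_j(\pm1)^{m_j}\varepsilon_j$.
\end{proof}

\begin{Lemma}\label{top}
The difference $\nu_\pm=I_\pm-I'_\pm$ equals $\kappa_\pm(\eta/\lambda b_n)$ if
$d$ is even, and $-\kappa_\pm(\eta/a_n)$ if $d$ is odd.
\end{Lemma}

\begin{proof}
Fix a small $\tau\ne0$. Around the real points of $\Gamma\cap\{f=\tau\}$
choose disjoint balls, interior to $U$, on which $a_n\ne0$. Choose continuous
functions $\chi_1,\psi_1:U\to[0,1]$ with $\chi_1\psi_1=0$, such that
$(\chi_1,\psi_1)$ is $(1,0)$ outside the balls and $(0,1)$ near their centers.
Move $(\chi,\psi)$ linearly from $(1,1)$ to $(\chi_1,\psi_1)$ in the map
$$
\Psi=(f-\tau,\ \chi a'+\lambda b',\ a_n+\psi\,\lambda b_n,\ G).
$$
The matrix $(b',\psi b_n)$ keeps rank $k$ on $W\cap\{f=\tau\}$, so $\lambda$
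stays bounded on the zero set.

For small $\tau$ there are no zeros over $\partial U$. Otherwise, since $b'$
has rank $k$ on $W\cap\partial U\cap\{f=0\}$, a limit would give a point of
this set with $a'=-\lambda b'$ and $a_n=-\psi\,\lambda b_n$, where $\psi\ge0$.
Then
$$
0=\lambda ba=-|\lambda b'|^2-\psi(\lambda b_n)^2 .
$$
This forces $\lambda=0$ and $a=0$, which is impossible.

At the end of the homotopy, the zeros with $\psi_1=0$ satisfy $a_n=0$. Near
them $\Psi=\Phi'_\tau$, so they contribute $I'_\pm$. The other zeros satisfy
$\lambda b'=0$ and $\lambda\ne0$. There is exactly one of them, say
$\lambda^0$, over each center, and it is determined by $\lambda^0b_n=-a_n$.

To find its sign, write $\lambda=\rho\mu$, with $\mu$ in an affine hyperplane
through $\lambda^0$ that misses $0$. At $\rho=1$ we have
$d\lambda=\Omega\wedge d\rho$. By (\ref{eta}), the Jacobian form of $\Psi$ on
$\R^k\times W$ at this zero is
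\begin{align*}
df\wedge\bigwedge_{j<n}d(\mu b_j)\wedge(\lambda^0b_n)\,d\rho
&=(-1)^{n-1}(\lambda^0b_n)\frac{df}{\eta}\ \Omega\wedge\omega\wedge d\rho\\
&=(\lambda^0b_n)\frac{df}{\eta}\cdot(-1)^k\,d\lambda\wedge\omega .
\end{align*}
So the local degree is the sign of $(\lambda b_n)\,\eta/df$ at $\lambda^0$.
For even $d$ this expression has even degree in $\lambda$, which gives the
first assertion. For odd $d$, $\eta$ has even degree and $\lambda^0b_n=-a_n$,
which gives the second.
\end{proof}

\section{Comparing the Signatures in $\A$ and $\B$}

Put $\delta=\det(b_1,\ldots,b_k)$. If $f,a_{k+1},\ldots,a_n$ is a system of
parameters of $\cA_W$, define
$$
\ell(u)=\GR{u\,\delta\,\vol}{f,a_{k+1},\ldots,a_n,G},
$$
and let $\sigma_\ell$ be the signature of $\ell(uv)$. The first substitution
in (\ref{moves}) does not change $\ell$.

\begin{Proposition}\label{ind}
For every isolated relation there is $g\in SL_n(\R)$ such that, after
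replacing $(a,b)$ by $(ga,bg^{-1})$, the form $\ell$ is defined and
$I_\pm=\sigma_\ell+K_\pm$.
\end{Proposition}

\begin{proof}
We use induction on $d$, and the expression for $K_\pm$ in Lemma \ref{flag}.

Let $d=0$. Over each real point of $W\cap\{f=\tau\}$ there is one zero of
$\Phi_\tau$, of sign $\sgn(\delta\,df/\omega)$. Thus
$I_\pm=\kappa_\pm(\omega/\delta)$. In the chart $\lambda_k=1$, the last row of
$b$ can be replaced by $\lambda b$ without changing $\delta$. Differentiating
at a solution of $\lambda b=0$ gives
$\bigwedge_jd(\lambda b_j)=\Omega\wedge d\delta$. Hence
$L(u)=\res(u\omega/\delta)$, as in (\ref{LL}). Also
$\ell(u)=\res(u\delta\omega/f)$. Lemma \ref{lattice}, applied to
$f\omega/\delta$ and to $\omega/\delta$, gives
$$
\sigma_{\A,f}+\sigma_\ell=\tfrac12(I_++I_-),\qquad
\sigma_{\A,1}=\tfrac12(I_+-I_-).
$$
This is the assertion for $d=0$.

Let $d\ge1$, and make the substitutions of Lemma \ref{generic}. The residue
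symbols defining $\ell$ and $\ell'$ are identical, and they remain so after a
substitution by an element of $SL_{n-1}(\R)$. By induction it is enough to
show that $\nu_\pm=K_\pm-K'_\pm$.

Suppose that $d$ is even. Apply Lemma \ref{lattice} to
$\phi=f\eta/\lambda b_n$ and to $\phi=\eta/\lambda b_n$. By (\ref{onG}), the
corresponding forms $\eta^2/\phi$ are $(\lambda h)\eta/a_n$ and
$(\lambda b_n)\eta$. The last one gives the zero residue form, by
Lemma \ref{dual}(3). From (\ref{LL}) and Lemma \ref{top} we obtain
$$
\sigma_{\A,f}+\sigma_{\A',\lambda h}=\tfrac12(\nu_++\nu_-),\qquad
\sigma_{\A,1}=\tfrac12(\nu_+-\nu_-).
$$
Suppose that $d$ is odd. Take $\phi=f\eta/a_n$ and $\phi=\eta/a_n$. Now the
forms $\eta^2/\phi$ are $(\lambda h)\eta/\lambda b_n$ and $a_n\eta$, and
$$
\sigma_{\A',f}+\sigma_{\A,\lambda h}=-\tfrac12(\nu_++\nu_-),\qquad
\sigma_{\A',1}=-\tfrac12(\nu_+-\nu_-).
$$
In both cases $\nu_\pm=K_\pm-K'_\pm$.
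\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Make the substitution of Proposition \ref{ind}. It changes neither $H$ nor
the residue on $\B$. Put $\bar a=(a_1,\ldots,a_k)$,
$a''=(a_{k+1},\ldots,a_n)$ and $\bar b=(b_1,\ldots,b_k)$. Moving $F$ past
$a''$ cancels the sign in $\vol$. So it suffices to prove
\begin{equation}\label{trans}
\GR{u\det\bar b\ dt\wedge dx}{f,\ F,\ a''}=
\GR{u\det H\ dt\wedge dx}{f,\ \bar a,\ a''}.
\end{equation}
Work modulo $(f,a'')$. Then $F$ and $\bar a$ are systems of parameters, and
$\bar b\bar a=HF$. Choose $q$ and a matrix $C$ with
$(a_1^q,\ldots,a_k^q)^T=CF$, and put
$C'=\operatorname{diag}(a_i^{q-1})$. For all large $s$,
$$
z=(\bar b+sC')\,\bar a=(H+sC)\,F
$$
is a system of parameters, because $z/s$ is a small deformation of $(a_i^q)$.
Apply the transformation law in both ways to the residue of
$u\det(\bar b+sC')\det(H+sC)$ with denominators $f,z,a''$. This gives
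(\ref{trans}) with $\bar b+sC'$ and $H+sC$ in place of $\bar b$ and $H$. Both
sides are polynomials in $s$, so we may set $s=0$.
\end{proof}

\section{The Index at Non-isolated Singularities}

\subsection{Deforming the tangency relation}

Let $F$ be a smoothing and $b=\partial F/\partial x$. Then $t$ is a
non-zero-divisor on $W$, and $W_\C$ is generically smooth, hence reduced.
We write the proofs for the sign $+$. For the other sign, reverse the
inequalities on $t$, $\tau$ and $\tilde f$. For the {\L}ojasiewicz inequalities
we refer to \cite[\S6]{BM}.

\begin{Lemma}\label{gsv}
Assume {\rm(T$_+$)}, and let $a\equiv X$ modulo $t$. For small $\tau>0$, the
map $(t-\tau,\ a+\lambda b,\ F)$ has degree $\Ind_+(X)$.
\end{Lemma}

\begin{proof}
By (T$_+$), the linear homotopy from $a$ to $X$ creates no zeros over
$\partial U$. A translation of $\lambda$ by a function of the point then
replaces $X$ by its projection $Y$ to $V_\tau$. We may perturb $Y$ to have
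non-degenerate zeros. At such a zero, rotate $x$ and make a linear change of
$F$ and $\lambda$ so that $b=(I_k,0)$. Then
$\omega=dt\wedge dx_{k+1}\wedge\cdots\wedge dx_n$, and the Jacobian form is
$$
dt\wedge d\lambda\wedge dY_{k+1}\wedge\cdots\wedge dY_n
=\det(DY)\,(-1)^kd\lambda\wedge\omega .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
(1) Let $P$ be the set of real points of $W$ with $t>0$ at which $a$ lies in
the row space of $b$. It is semianalytic. By (T$_+$), its closure meets
$\{t=0\}$ at most in $0$. By {\L}ojasiewicz's inequality, for all large $p$,
\begin{equation}\label{polar}
|a|^{2p}\le t/2\qquad\text{on $P$ near $0$}.
\end{equation}
On a given component of $W_\C$, the identity $t=|a|^{2p}$ can hold for at most
one $p$. So $\tilde f$ is a non-zero-divisor for large $p$.

For $0\le s\le1$ put
$$
f_s=t-s|a|^{2p},\qquad \beta_s=b-s|a|^{2p-2}ha^T .
$$
On $W$ we have $\beta_sa=f_sh$. Where $t\neq0$ we have $h=ba/t$, and hence
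$$
\beta_s=b\,T_s,\qquad T_s=I_n-\frac{s|a|^{2p-2}}{t}\,aa^T .
$$
The symmetric matrix $T_s$ is the identity on $a^\perp$, and $T_sa=(f_s/t)a$.
Therefore, at a real point with $f_s>0$, the matrix $\beta_s$ has rank $k$, and
$a$ lies in its row space exactly when the point belongs to $P$.

By (\ref{polar}), the zeros of $(f_s-\tau,\ a+\lambda\beta_s,\ F)$ thus lie
over $P\cap\{t\le2\tau\}$. For small $\tau>0$ this set avoids $\partial U$,
and $\lambda$ is bounded uniformly in $s$. So the degree of this map does not
depend on $s$. By Lemma \ref{gsv} it equals $\Ind_+(X)$.

We check (R$_+$) for $\beta_1a=\tilde fh$. Let $y\ne0$ be a real point of $W$
with $\tilde f(y)=0$. Since $X$ has no other zero on $V$, we have
$t=|a|^{2p}>0$. Hence $a\ne0$, and $y\notin P$ by (\ref{polar}). If
$\lambda\beta_1=0$ with $\lambda\ne0$, then $\lambda b$ is a non-zero multiple
of $a$, which would put $y$ in $P$. So $\beta_1(y)$ has rank $k$. We have
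proved:
\begin{equation}\label{step}
\text{the relation $\beta_1a=\tilde fh$ satisfies (R$_+$), and }
I_+=\Ind_+(X).
\end{equation}
Up to here we have not used that the zero of $X$ is algebraically isolated.

By {\L}ojasiewicz's inequality, the least singular value of $\beta_1$ on
$W\cap\{\tilde f\ge0\}$ is at least $c|y|^q$ for some $q$. If $r>q$, then
$\beta_1+s\Theta$ satisfies (R$_+$) on a small ball for all $s\in[0,1]$.
By Lemma \ref{homotopy}, $\tilde ba=\tilde fh$ also has $I_+=\Ind_+(X)$.

Finally, $(\tilde f,a)$ is obtained from $(t,X)$ by a matrix of determinant
$1$. So the algebra $\B$ of Theorem \ref{th1} is $\R\{x\}/(X)$, with its usual
residue. If $\tilde\A_0$ is finite dimensional, the relation is isolated and
Theorem \ref{th1} gives the formula.

\smallskip
(2) The vector $h$ depends on $Z$ through the summand $bZ$. Hence, for almost
every $Z$, it vanishes identically on no component of $W_\C$. The zero set of
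$w=\tilde fh$ then has dimension at most $d$. Let $\mathcal S$ be the
complexified space of parameters $S_{ij}$, and let $y\in W_\C-\{0\}$.

If $a(y)=0$, then $t\ne0$, and $\tilde b(y)=b(y)$ has rank $k$. If
$a(y)\ne0$, then $S\mapsto\tilde b(y)$ is an affine map of $\mathcal S$ onto
$\{Q: Qa(y)=w(y)\}$. When $w(y)=0$, the matrices of rank less than $k$ have
codimension $d$ in this space. When $w(y)\ne0$, they are those for which
$\C^n/\C a\to\C^k/\C w$ is not onto. These have codimension $d+1$, and there
are none if $k=1$.

So the set of pairs $(y,S)$ with $\rank\tilde b(y)<k$ has dimension at most
$\dim\mathcal S$. By Sard's theorem, for almost every real $S$ the analytic
set $\{\rank\tilde b<k\}$ is countable. Hence $\tilde\A_0$ is finite
dimensional.

\smallskip
(3) Here $W=\R^n$, $t=f$ and $b=df$. On $P$ we have $|a|\,|df|=|fh|$, so
$|a|\le C|f|^{1-\theta}$ by (\ref{loj}). This gives (\ref{polar}) when
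$2p(1-\theta)>1$. With $r=2p-1$, on $\{f_s\ge0\}$ we have, uniformly in $s$,
\begin{equation}\label{small}
s\,\big(|\beta_1-b|+|\Theta|\big)\le Cs|a|^{2p-1}\le Cf^{1-1/2p}=o(|df|).
\end{equation}
The case $s=1$ shows that adding $\Theta$ linearly preserves (R$_+$). Also
$\tilde f\not\equiv0$, since otherwise $|df|\le Cf^{1-1/2p}$, contrary to
(\ref{loj}). These were the only conditions on $p$ and $r$ in (1) and (2).

\smallskip
(4) In this case $bX=th$ is already an isolated relation. Apply
Theorem \ref{th1} and Lemma \ref{gsv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Start from (\ref{step}). For a $k\times n$ matrix $\beta$ and
$\xi\in\bigwedge^{k+1}\R^n$, let $\iota_\beta\xi\in\R^n$ be the successive
contraction of $\xi$ with the rows of $\beta$. Then $\beta\,\iota_\beta\xi=0$,
and $\iota_\beta$ maps onto $\ker\beta$ when $\beta$ has rank $k$.

Let $\xi_1$ be the exterior product of the rows of $\beta_1$ followed by $a$.
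On $W\cap\{\tilde f=0\}$ we have
$\iota_{\beta_1}\xi_1=\det(\beta_1\beta_1^T)\,a$. So the linear homotopy from
$(a,h)$ to $(\iota_{\beta_1}\xi_1,0)$ preserves (R$_+$).

Now add homogeneous polynomial terms of high degree to $\beta_1$ and $\xi_1$,
obtaining $\beta$ and $\xi$. By {\L}ojasiewicz's inequality, the relations
$\beta\,\iota_\beta\xi=\tilde f\cdot0$ satisfy (R$_+$) along the linear
homotopy. Hence $I_+$ is still $\Ind_+(X)$.

We choose the added terms by Sard's theorem. First, a general $\beta$ has rank
$k$ on $W_\C-\{0\}$, since degenerate matrices have codimension $d+1$. Next,
for general $\xi$, the section $\iota_\beta\xi$ of the rank $d$ bundle
$\ker\beta$ has no zero other than $0$ on the $d$-dimensional germ
$W_\C\cap\{\tilde f=0\}$. The relation is now isolated.

Lift $\iota_\beta\xi$ to $\hat a=\iota_\beta\xi+CF$, with $C$ a general
constant $n\times k$ matrix. On the $n$-dimensional set
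$\{\tilde f=0\}-W_\C$ the zeros of $\hat a$ are discrete, so
$\R\{y\}/(\tilde f,\hat a)$ is finite dimensional. Theorem \ref{th1} applies
with $H=\beta C$.
\end{proof}

On a hypersurface, call a vector field \emph{trivial} if it has the form
$\Xi\nabla f+fY$, with $\Xi$ a skew-symmetric analytic matrix and $Y$ an
analytic vector field. The module of tangent fields modulo trivial ones is
supported on the singular locus of $V_\C$.

\begin{Corollary}\label{cor}
Let $F=f(x)-t$, with $f$ any non-zero germ vanishing at $0$. For tangent
fields $X$ with an algebraically isolated zero, $\Ind_\pm(X)-\sigma_{\B,H}$
depends only on the class of $X$ modulo trivial fields.
\end{Corollary}

\begin{proof}
Let $X'=X+\Xi\nabla f+fY$ be another such field, with algebra $\B'$ and
cofactor $H'=H+bY$. Take an isolated relation (\ref{def}) for $X$, with $p$
large and $r=2p-1$. Put $\gamma_s=b+s(\tilde b-b)$ and
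$v_s=a+\Xi\gamma_s^T+FY$. Then
$$
\gamma_sv_s=f_sh+(H+\gamma_sY)F,\qquad v_0\equiv X'\pmod t .
$$
These data depend on $s$ only through terms of order at least $2p-1$. For
large $p$, therefore, $(f_s,v_s)$ is obtained from $(t,v_0)$ by a matrix that
equals the identity at $0$, and $H+\gamma_sY=H'$ in $\B'$. Theorem \ref{th1}
at $s=1$ gives $I_+=\sigma_{\B',H'}+K_+$. Here $K_+$ is the same as for $X$,
because $\tilde f$, $\tilde b$ and $h$ are the same.

At a zero of $(f_s-\tau,\ v_s+\lambda\gamma_s,\ F)$ we have
$|v_s|\,|\gamma_s|=\tau|h|$. By (\ref{loj}) and (\ref{small}),
$|\gamma_s|\ge c\tau^\theta/2$. So $v_s\to0$ at these zeros as $\tau\to0$,
and they avoid $\partial U$. The degree is thus independent of $s$, and
$I_+=\Ind_+(X')$ by Lemma \ref{gsv}.
\end{proof}

\subsection{Examples}

\begin{Example}\label{ex1}
Let $f=x_1^2+\varepsilon x_2^2$ on $\R^3$, with $\varepsilon=\pm1$, and let $X$
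be the Euler field. Then $H=2$ and $\sigma_{\B,H}=1$. Both functions have
Jacobian algebra $\R\{x_3\}$, and both vanish in it. Their gradients differ by
$\operatorname{diag}(1,-1,-1)\in SL_3(\R)$. For isolated singularities such
data determine the index. Here they do not: $\Ind_+(X)$ is the Euler
characteristic of an annulus if $\varepsilon=1$, and of two discs if
$\varepsilon=-1$.

Take $p=2$, $Z=0$ and $\Theta=0$. Then $\tilde b=df-2|x|^2x^T$,
$\tilde\A_1\cong\R[x_3]/(x_3^3)$ and $\tilde f$ acts as zero. We find
$\sigma_{\tilde\A,\tilde f,1}=-\varepsilon$, so Theorem \ref{th2} gives
$\Ind_+(X)=1-\varepsilon$.
\end{Example}

\begin{Example}\label{ex2}
Keep $f=x_1^2+x_2^2$. For $m\ge1$ and $j=4m-2$, let
$$
X=(-x_2+x_3^jx_1,\ \ x_1+x_3^jx_2,\ \ x_3).
$$
Then $H=2x_3^j$ and $\sigma_{\B,H}=0$. The same choices give
$\tilde\A_1\cong\R[x_3]/(x_3^{4m+1})$, with $\tilde f=-x_3^4$ and
$L(x_3^{4m})<0$. There is one Jordan block of size $m+1$, and there are three
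of size $m$. We find
$$
\sigma_{\tilde\A,\tilde f,m}=(-1)^m,\qquad
\sigma_{\tilde\A,\tilde f,m+1}=(-1)^{m+1}.
$$
So $\Ind_+(X)=0$, in agreement with the fact that $X$ turns around the
cylinders $V_t$. The correction term is $0$ here, whereas it was $-1$ for the
Euler field on the same surface. Also, flags of arbitrary length occur for a
fixed $f$.
\end{Example}

\begin{Example}\label{ex3}
Let $F=(x_1^2-x_3^2-t,\ x_2^2-x_3^2+t)$, a smoothing of four lines in $\R^3$,
and let $X$ be the Euler field. Then $H=2I_2$, $h=(2,-2)^T$ and
$\sigma_{\B,\det H}=1$. The algebra $\A_0=\cA_W/(x_1x_2,x_1x_3,x_2x_3)$ is
graded by $\deg x_i=1$, $\deg t=2$, and $L$ is supported in degree $2$. So
$\sigma_{\A,\lambda h}$ is the signature on the span of $x_1,x_2,x_3$.

Adding constants to $F$ produces two simple solutions over each coordinate
axis. Each of those over the $x_i$-axis contributes $-1/8$ to
$L(\lambda h\,x_i^2)$, and the mixed terms vanish. Thus
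$\sigma_{\A,\lambda h}=-3$ and $\Ind_\pm(X)=4$, the Euler characteristic of
four arcs.
\end{Example}

\end{document}
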